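\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{convention}{Convention}

\newcommand{\Z}{\mathbb Z}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\cob}{\mathsf{d}}
\newcommand{\ecd}{\operatorname{ecd}}
\newcommand{\St}{\operatorname{St}}

\begin{document}
\title{A Spectral Sequence and Sharp Dimension Bounds for Dehn Fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a sufficiently long Dehn filling of a relatively hyperbolic group pair either preserves the dimension of the Bowditch boundary or lowers it by exactly one. In every dimension at least two, both outcomes occur for arbitrarily long fillings of a single pair. The outcome is decided by a spectral sequence which extends that of Wang to all sufficiently long fillings and all commutative coefficient rings, with no $F_\infty$ hypothesis. Along the way we compute the \v{C}ech cohomology and the dimension of the Bowditch boundary of every finitely generated relatively hyperbolic pair. This answers a question and proves a conjecture of Manning and Wang.
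\end{abstract}
\maketitle

\section{Introduction}

Thurston's Dehn surgery theorem has a counterpart in group theory, due to Osin \cite{Osin} and to Groves and Manning \cite{GM08}. One starts with a relatively hyperbolic pair $(G,\mc P)$ and kills normal subgroups of the peripheral subgroups which contain no short nontrivial elements. The quotient pair $(\bar G,\bar{\mc P})$ is again relatively hyperbolic. Wang \cite{Wang} constructed a spectral sequence which computes $H^*(\bar G,\bar{\mc P};\Z\bar G)$ from $H^*(G,\mc P;\Z G)$, provided that both pairs are of type $F_\infty$. He deduced that the top nonvanishing degree, called the essential cohomological dimension, cannot go up. We remove the $F_\infty$ hypotheses, and we determine how far this dimension can go down.

An example to keep in mind is a compact hyperbolic $3$-manifold with totally geodesic boundary, with $\mc P$ the family of boundary subgroups. These surface groups have uncountably many normal subgroups avoiding a given finite set of nontrivial elements, and only countably many of them give finitely presented quotients. So even for this pair, most long fillings are not of type $F_\infty$. The theorem below covers them. Throughout, $G$ and the members of $\mc P$ are finitely generated, torsion is allowed, and $R$ is a nonzero commutative ring.

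\begin{theorem}\label{thm:main}
Let $(G,\mc P)$ be a relatively hyperbolic group pair and put $n=\ecd_R(G,\mc P)$. The following hold for every sufficiently long Dehn filling $(\bar G,\bar{\mc P})$, with $K=\ker(G\to\bar G)$.
\begin{enumerate}
\item There is a first quadrant spectral sequence of $R\bar G$-modules
\[
E^2_{pq}=H_p\bigl(K;H^{n-q}(G,\mc P;RG)\bigr)\Rightarrow H^{n-(p+q)}(\bar G,\bar{\mc P};R\bar G),
\]
in which $d^r$ has bidegree $(-r,r-1)$.
\item We have
\[
n-1\le \ecd_R(\bar G,\bar{\mc P})\le n.
\]
If $n\ge2$, the value $n-1$ is taken exactly when $H_0(K;H^n(G,\mc P;RG))=0$.
\end{enumerate}
\end{theorem}

Here $\ecd_R(G,\mc P)$ is the top degree in which $H^*(G,\mc P;RG)$ is nonzero; see Definition \ref{def:ecd}. For $R=\Z$ and for pairs and fillings of type $F_\infty$, part (1) and the upper bound in (2) are the results of \cite{Wang}.

The closest later work is that of Petrosyan and Sun \cite{PS}. They prove an excision isomorphism $H^*(\bar G,\bar{\mc P};A)\cong H^*(G,\mc P;A)$ for $\bar G$-modules $A$, in the wider setting of hyperbolically embedded subgroups. From it they get upper bounds on cohomological dimension, and its exact value for certain fillings of Poincar\'e duality pairs. When $G$ is torsion free, part (1) can also be deduced from their isomorphism and a finiteness theorem of Patil \cite{Patil}. The main new assertion of Theorem \ref{thm:main} is the lower bound. The spectral sequence alone does not give it, and our proof goes through the topology of the boundary.

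\subsection{The Bowditch Boundary}
The link with the boundary is the following relative form of the theorems of Bestvina and Mess \cite{BM}. We write $\check H^*$ for reduced \v{C}ech cohomology, $\dim$ for covering dimension and $\dim_R$ for cohomological dimension over $R$.

\begin{theorem}\label{thm:boundary}
Let $(G,\mc P)$ be a relatively hyperbolic group pair.
\begin{enumerate}
\item For all $i$, the $RG$-modules $H^i(G,\mc P;RG)$ and $\check H^{i-1}(\partial(G,\mc P);R)$ are isomorphic.
\item $\dim_R\partial(G,\mc P)=\ecd_R(G,\mc P)-1$ and $\dim\partial(G,\mc P)=\ecd_\Z(G,\mc P)-1$.
\end{enumerate}
\end{theorem}

Part (1) was proved by Kapovich \cite{Kap} for geometrically finite Kleinian groups and by Manning and Wang \cite[Theorem 1.1]{MW} for pairs of type $F_\infty$. Whether it holds without that hypothesis is asked in \cite[Question 1.2]{MW}. Manning and Wang also conjectured that $\dim\partial(G,\mc P)=\op{cd}(G,\mc P)-1$ for pairs of type $F$ (see also \cite[Conjecture 1.3]{Wang}), and they proved this when $\op{cd}G<\op{cd}(G,\mc P)$. Groups of type $F$ are torsion free, so the next statement contains their conjecture.

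\begin{cor}\label{cor:MW}
If $(G,\mc P)$ is relatively hyperbolic, $G$ is torsion free and $\mc P\ne\{G\}$, then $\dim\partial(G,\mc P)=\op{cd}(G,\mc P)-1$.
\end{cor}

Theorem \ref{thm:boundary} applies both before and after filling, so it turns Theorem \ref{thm:main} into a statement about boundaries.

\begin{cor}\label{cor:boundary}
Let $(G,\mc P)$ be relatively hyperbolic and put $d=\dim_R\partial(G,\mc P)$. Every sufficiently long Dehn filling has a spectral sequence
\[
E^2_{pq}=H_p\bigl(K;\check H^{d-q}(\partial(G,\mc P);R)\bigr)\Rightarrow\check H^{d-(p+q)}(\partial(\bar G,\bar{\mc P});R)
\]
and satisfies $d-1\le\dim_R\partial(\bar G,\bar{\mc P})\le d$. Taking $R=\Z$ gives
\[
\dim\partial(G,\mc P)-1\le\dim\partial(\bar G,\bar{\mc P})\le\dim\partial(G,\mc P).
\]
\end{cor}

For the lower bound we find a single compact subset of $\partial(G,\mc P)$, of codimension at most one, which embeds in the boundary of every long filling. It consists of points that keep away from all parabolic points. Mackay and Sisto \cite{MS} constructed arcs with this kind of avoidance property. Ioannou \cite{Ioa} used their method to carry finite graphs into the boundaries of quotients of hyperbolic groups by large powers, and so showed that Menger curve boundaries persist. Our construction works in all dimensions and needs no connectivity hypothesis.

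\subsection{Duality Pairs}
If the cohomology of the boundary is concentrated in one degree, the second page has a single row. This gives the following statement, which applies to the $3$-manifolds above with $d=2$.

\begin{cor}
Let $(G,\mc P)$ be relatively hyperbolic, and suppose that $\check H^i(\partial(G,\mc P);R)$ is nonzero exactly for $i=d$. Then every sufficiently long Dehn filling satisfies
\[
\check H^{d-p}(\partial(\bar G,\bar{\mc P});R)\cong H_p\bigl(K;\check H^d(\partial(G,\mc P);R)\bigr)\quad\text{for all }p.
\]
\end{cor}

\subsection{Sharpness}
The persistence results of \cite{GMS} and \cite{Ioa} might suggest that long fillings always preserve dimension. They do not, and the outcome can depend on a congruence condition.

\begin{theorem}\label{thm:sharp}
For every $n\ge3$ there are a relatively hyperbolic pair $(G,\{P_2,P_3\})$, with $G$ hyperbolic and $P_j\cong\Z\times\Z/j$, and elements $g_j\in P_j$ of infinite order, with the following property. Let $(\bar G_\nu,\bar{\mc P}_\nu)$ be the filling with kernels $\langle g_2^\nu\rangle$ and $\langle g_3^\nu\rangle$. For every $R$ we have $\ecd_R(G,\{P_2,P_3\})=n$ and, for all large $\nu$,
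\[
\ecd_R(\bar G_\nu,\bar{\mc P}_\nu)=\begin{cases}n&\text{if }6\text{ divides }\nu,\\ n-1&\text{if }\gcd(\nu,6)=1.\end{cases}
\]
\end{theorem}

Thus neither bound in Theorem \ref{thm:main} can be improved, for any $n\ge3$ and any $R$. For $n=1$ no drop is possible. We do not decide whether a drop can occur for $n=2$.

\subsection{Outline}
Section \ref{sec:prelim} collects the tools. Its key object is a pair of Rips complexes $(Y,\mc H)$, which takes the place of the classifying spaces used in \cite{MW} and \cite{Wang}. Section \ref{sec:boundary} proves Theorem \ref{thm:boundary}. Section \ref{sec:filling} describes what a filling does to $(Y,\mc H)$ and to the boundary, and Section \ref{sec:main} deduces Theorem \ref{thm:main}. The examples of Theorem \ref{thm:sharp} are built in Section \ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

\begin{convention}
Cochains and cohomology of spaces have coefficients in $R$. Chains and homology of spaces have coefficients in $\Z$. Simplicial chains and cochains are the oriented ones, and $C_c^*$ denotes cochains of finite support.
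\end{convention}

\subsection{Cohomology with Compact Support}
Let $Z$ be a compact metric space. For its open and closed subsets we use sheaf cohomology, which agrees with \v{C}ech cohomology; see \cite{Bredon}. A closed set $F\subseteq Z$ gives an exact sequence
\[
\cdots\to H^{i-1}(F)\to H_c^i(Z\setminus F)\to H^i(Z)\to H^i(F)\to\cdots.
\]

\begin{definition}
The \emph{cohomological dimension} $\dim_RZ$ is the supremum of the integers $i$ such that $H_c^i(U)\neq0$ for some open $U\subseteq Z$.
\end{definition}

If $F\subseteq Z$ is closed, then $\dim_RF\le\dim_RZ$. Alexandroff's theorem says that $\dim Z=\dim_\Z Z$ whenever $\dim Z<\infty$. Both facts can be found in \cite{DraSurvey}.

\begin{lemma}\label{lem:small}
Suppose that $H^d(Z)\ne0$ for some $d\ge2$. Then there is $\eta>0$ with the following property. If $F\subseteq Z$ is closed and $Z\setminus F$ is a disjoint union of open sets of diameter at most $\eta$, then $\dim_RF\ge d-1$.
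\end{lemma}

\begin{proof}
Fix a nonzero $\alpha\in H^d(Z)$. Each point has a neighborhood on which $\alpha$ vanishes. By the Lebesgue number lemma there is $\eta>0$ such that $\alpha$ vanishes on every set of diameter at most $\eta$.

Let $Z\setminus F=\bigsqcup_jU_j$ be as in the statement, and suppose $\dim_RF\le d-2$. Since $H^d(F)=0$, the class $\alpha$ is the image of some $(\alpha_j)\in\bigoplus_jH_c^d(U_j)$. The closure $\overline{U_j}$ meets $Z\setminus F$ in $U_j$. By naturality, the map $H_c^d(U_j)\to H^d(\overline{U_j})$ therefore sends $\alpha_j$ to the restriction of $\alpha$, which is zero. This map is injective, because $\overline{U_j}\setminus U_j$ is a closed subset of $F$ and so has no cohomology in degree $d-1$. Hence all $\alpha_j$ vanish, which contradicts $\alpha\neq0$.
\end{proof}

\subsection{Relative Cohomology}
A \emph{group pair} $(G,\mc P)$ consists of a finitely generated group $G$ and a nonempty finite indexed family $\mc P=\{P_1,\dots,P_m\}$ of finitely generated subgroups. Let $\Delta$ be the kernel of the augmentation $\bigoplus_i\Z[G/P_i]\to\Z$. Following Bieri and Eckmann \cite{BE}, put $H^i(G,\mc P;A)=\op{Ext}_G^{i-1}(\Delta,A)$. There is an exact sequence
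\begin{equation}\label{eq:BE}
\cdots\to\prod_jH^{i-1}(P_j;A)\to H^i(G,\mc P;A)\to H^i(G;A)\to\prod_jH^i(P_j;A)\to\cdots.
\end{equation}
The number $\op{cd}(G,\mc P)$ is the supremum of the degrees in which $H^*(G,\mc P;A)$ is nonzero for some $A$. When $A=RG$, these groups are $RG$-modules, with $g$ acting through right multiplication by $g^{-1}$ on the coefficients.

\begin{definition}\label{def:ecd}
The \emph{essential cohomological dimension over $R$} is
\[
\ecd_R(G,\mc P)=\sup\bigl(\{1\}\cup\{i: H^i(G,\mc P;RG)\ne0\}\bigr).
\]
For $R=\Z$ this is the invariant introduced in \cite{Wang}.
\end{definition}

The next lemma is a standard computation, in a form that allows finite stabilizers.

\begin{lemma}\label{lem:ext}
Let $G$ act simplicially on a pair $(Y,Y')$. Suppose that the simplices outside $Y'$ have finite stabilizers and lie in finitely many orbits, and that $H_*(Y,Y')$ vanishes outside degree $j$. Then there are isomorphisms of $RG$-modules
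\[
H^i(C_c^*(Y,Y'))\cong\op{Ext}_G^{i-j}(H_j(Y,Y'),RG).
\]
\end{lemma}

\begin{proof}
The module $C_q=C_q(Y,Y')$ is a finite sum of modules $\op{Ind}_{G_\sigma}^G\Z_\sigma$, where $G_\sigma$ is the stabilizer of a simplex and $\Z_\sigma$ is its orientation character. Over the finite group $G_\sigma$ the module $RG$ is induced, hence coinduced, from the trivial group. Shapiro's lemma gives $\op{Ext}_G^p(C_q,RG)=0$ for $p>0$. The two hyper-Ext spectral sequences of the bounded complex $C_*$ therefore collapse, and
\[
H^i(\op{Hom}_G(C_*,RG))\cong\op{Ext}_G^{i-j}(H_j(Y,Y'),RG).
\]
Finally, sending a cochain $c$ to the map $x\mapsto\sum_gc(g^{-1}x)g$ is an isomorphism of complexes of $RG$-modules from $C_c^*(Y,Y')$ to $\op{Hom}_G(C_*,RG)$; compare \cite[VIII.7.4]{Brown}.
\end{proof}

\subsection{Hyperbolic Graphs}\label{sec:graphs}
Let $X$ be an infinite, connected, locally finite graph with vertex set $V$ and base vertex $o$. We assume that $X$ is $\delta$-hyperbolic for a positive integer $\delta$. By this we mean both that triangles are $\delta$-slim and that
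\[
d(x,y)+d(z,w)\le\max\{d(x,z)+d(y,w),\,d(x,w)+d(y,z)\}+2\delta.
\]
Let $Z=\partial X$, and write $(u|v)$ for the Gromov product at $o$. The compact space $\hat V=V\cup Z$ has a \emph{visual metric} $\rho$: there are $a>0$ and $\kappa\ge1$ such that
\begin{equation}\label{eq:visual}
\kappa^{-1}e^{-a(u|v)}\le\rho(u,v)\le\kappa e^{-a(u|v)}
\end{equation}
for all distinct vertices $u,v$. See \cite[III.H.3]{BH} and \cite[Section 5]{Vai}.

The \emph{limit set} $\Lambda A$ of $A\subseteq V$ is the set of its accumulation points in $Z$. It is empty exactly when $A$ is finite, and it does not change when $A$ is replaced by a bounded neighborhood. For $x\in V$, let $\St_xA$ be the set of vertices lying on a geodesic from $x$ to a point of $A$. If $w$ lies on a geodesic from $o$ to $v$, then $(w|v)=d(o,w)$. It follows that
\begin{equation}\label{eq:star}
\Lambda(\St_oA)=\Lambda A.
\end{equation}

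Put $D=4\delta$. The \emph{Rips complex} $Y=Y(X)$ has as simplices the nonempty subsets of $V$ of diameter at most $D$. It is locally finite, though its dimension may be infinite. For $A\subseteq\hat V$ we write $Y[A]$ for the full subcomplex on $A\cap V$. Rips's contraction gives the following.

\begin{lemma}\label{lem:rips}
If $x\in V$ and $A\subseteq V$ is nonempty, then $Y[\St_xA]$ is contractible. In particular, $Y$ is contractible.
\end{lemma}

\begin{proof}
We show that $Y[A_0]\to Y[\St_xA]$ is nullhomotopic for every nonempty finite $A_0\subseteq\St_xA$, by induction on $\sum_{u\in A_0}d(x,u)$. Let $v\in A_0$ be farthest from $x$. If $d(x,v)\le2\delta$, then $A_0$ is a simplex. Otherwise, let $v'\in\St_xA$ be the vertex at distance $2\delta$ from $v$ on a geodesic from $v$ to $x$. If $u\in A_0$ and $d(u,v)\le D$, then
\[
d(u,v')\le\max\{d(u,v)+d(v',x),\,d(u,x)+d(v,v')\}+2\delta-d(v,x)\le D.
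\]
So the inclusion is contiguous to the map which moves $v$ to $v'$ and fixes the other vertices. The inductive hypothesis applies to the image of $A_0$.
\end{proof}

For a cochain $c\in C^q(Y)$, let $|c|$ be the set of vertices of simplices on which $c$ is nonzero, and put $\Lambda c=\Lambda|c|$. A point $z\in Z$ lies outside $\Lambda c$ exactly when $c$ vanishes on $Y[O]$ for some neighborhood $O$ of $z$ in $\hat V$. We write $\cob$ for the coboundary. Since $\Lambda(\cob c)\subseteq\Lambda c$, every open $U\subseteq Z$ determines a subcomplex
\[
C_U^*(Y)=\{c\in C^*(Y):\Lambda c\subseteq U\},
\]
which contains $C_c^*(Y)$. The next proposition is a local version of the comparison in \cite{BM}, proved in the manner of Alexander--Spanier theory. A global comparison for cusped spaces, in terms of coarse cohomology, is used by Fukaya and Oguni \cite{FO}.

\begin{prop}\label{prop:germs}
For every open $U\subseteq Z$ we have $H_c^q(U)\cong H^q\bigl(C_U^*(Y)/C_c^*(Y)\bigr)$. Consequently $H_c^{i}(Y)\cong\check H^{i-1}(Z)$ for all $i$, equivariantly for automorphisms of $X$.
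\end{prop}

\begin{proof}
Choose a vertex $v(\sigma)$ of each simplex $\sigma$. For $O\subseteq\hat V$ open, let $\mc S^q(O)$ be the module of alternating functions on the oriented $q$-simplices $\sigma$ with $v(\sigma)\in O$. This is a flabby sheaf on the compact metric space $\hat V$, so its restriction $\mc C^q$ to $Z$ is soft. Moreover, $\Gamma(Z,\mc C^q)$ is the direct limit of $\mc S^q(O)$ over the neighborhoods $O$ of $Z$; see \cite[II.9]{Bredon}. These neighborhoods are the complements of finite sets of vertices, so
\[
\Gamma(Z,\mc C^q)=C^q(Y)/C_c^q(Y).
\]
The stalk at $z$ is
\[
\mc C^q_z=C^q(Y)/\{c:z\notin\Lambda c\}=\varinjlim_{O\ni z}C^q(Y[O]).
\]
Thus the section defined by $c$ has support $\Lambda c$. Also, $\mc C^q$ is a quotient of the constant sheaf with value $C^q(Y)$, by a subsheaf which does not depend on our choices. The coboundary and the automorphisms of $X$ preserve these subsheaves, so they act on $\mc C^*$.

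We claim that $\mc C^*$ resolves the constant sheaf $R$. If $w$ lies on a geodesic from $u$ to $v$, the triangle inequality gives $(w|u)\ge(u|v)$. By \eqref{eq:visual}, each neighborhood $O$ of $z$ therefore contains a neighborhood $O'$ such that $\St_x(O'\cap V)\subseteq O$ for $x\in O'\cap V$. By Lemma \ref{lem:rips}, the inclusion $Y[O']\to Y[O]$ is nullhomotopic. Hence the cohomology of $\mc C_z^*$ is $R$, in degree zero. This proves the claim.

A soft resolution computes $H_c^*(U)$ through its sections with compact support in $U$. These form the complex $C_U^*(Y)/C_c^*(Y)$. For the last assertion, take $U=Z$ and use the long exact sequence of $C_c^*(Y)\subseteq C^*(Y)$ together with the contractibility of $Y$.
\end{proof}

\subsection{Cusped Spaces}
Let $(G,\mc P)$ be a group pair. Fix a finite symmetric generating set $S$ of $G$ such that $S_i=S\cap P_i$ generates $P_i$ for each $i$.

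\begin{definition}[\cite{GM08}]
The \emph{cusped space} $X$ is the graph obtained from the Cayley graph of $(G,S)$ as follows. Add vertices $(g,i,t)$ for $g\in G$, $1\le i\le m$ and integers $t\ge1$, and put $(g,i,0)=g$. For $t\ge1$, join $(g,i,t)$ to $(g,i,t-1)$, and also to $(gp,i,t)$ for every $p\in P_i\setminus\{1\}$ of $S_i$-length at most $2^t$.

The integer $t$ is the \emph{depth} of $(g,i,t)$. Let $X_+$ be the full subgraph on the vertices of positive depth. Its components are the \emph{horoballs}; there is one over each coset $gP_i$, for each $i$. The pair is \emph{relatively hyperbolic} if $X$ is hyperbolic, and then its \emph{Bowditch boundary} is $\partial(G,\mc P)=\partial X$.
\end{definition}

The graph $X$ is locally finite and $G$ acts freely on its vertices. We use two known facts. First, in its own path metric each horoball is hyperbolic with a universal constant, and its boundary is one point \cite[Section 3.1]{GM08}. Second, the Bowditch boundary has finite covering dimension; see \cite{Dah}, and \cite[Appendix A]{Bar} for a treatment with no hypothesis on the peripheral subgroups. (Finite members of $\mc P$ only add countably many isolated points.)

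\begin{convention}
From now on $(G,\mc P)$ is relatively hyperbolic, $X$ is its cusped space and $o=1\in G$. We choose $\delta$ so that $X$ is $\delta$-hyperbolic and $\delta$ is at least the universal constant for horoballs. The notation of Section \ref{sec:graphs} is in force, so $Z=\partial(G,\mc P)$.
\end{convention}

We need some familiar estimates for horoballs; compare \cite{MS}.

\begin{lemma}\label{lem:horoballs}
There are a constant $L\ge1$ and, for each horoball $B$, a point $p_B\in Z$ and a number $r_B\in(0,1]$ such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item $\Lambda B=\{p_B\}$. For each $\epsilon>0$, only finitely many horoballs have $r_B\ge\epsilon$.
\item If $v\in B$ has depth $t$, then $\rho(v,p_B)\le Le^{-at}r_B$. If in addition $v$ lies on a geodesic ray from $o$ to $z\in Z$, then $\rho(z,p_B)\le Le^{-at}r_B$.
\item If $B\ne B'$, then $\rho(p_B,p_{B'})\ge L^{-1}\min\{r_B,r_{B'}\}$.
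\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ lie over $gP_i$. Put $\ell_B=d(o,gP_i)$ and $r_B=e^{-a\ell_B}$. The second assertion of (a) holds because the horoballs are disjoint and $X$ is locally finite.

Let $v\in B$ have depth $t$. Every path from $o$ to $v$ meets $gP_i$, so $d(o,v)\ge\ell_B+t$. Hence a shortest path from $o$ to $gP_i$, continued vertically into $B$, is a geodesic ray $\gamma_B$. Let $p_B$ be its endpoint. For large $s$, the vertex of depth $s$ above $v$ is within distance $1$ of $\gamma_B(\ell_B+s)$. Thus $d(v,\gamma_B(\ell_B+s))\le s-t+1$, and
\[
(v\,|\,\gamma_B(\ell_B+s))\ge\tfrac12\bigl(d(o,v)+\ell_B+t-1\bigr)\ge\ell_B+t-1.
\]
Let $s\to\infty$ and use \eqref{eq:visual}. The first inequality gives $\Lambda B=\{p_B\}$, and the second gives $\rho(v,p_B)\le\kappa e^ae^{-at}r_B$. If $v$ lies on a ray from $o$ to $z$, then $\rho(v,z)\le\kappa e^{-ad(o,v)}\le\kappa e^{-at}r_B$. So (b) holds with $L=2\kappa e^a$.

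A path between distinct horoballs passes through depth zero. For large $s$ we thus have $d(\gamma_B(s),\gamma_{B'}(s))\ge2s-\ell_B-\ell_{B'}$. Hence $(\gamma_B(s)|\gamma_{B'}(s))\le\max\{\ell_B,\ell_{B'}\}$, which gives (c).
\end{proof}

\begin{definition}
For a horoball $B$, let $Y(B)$ be the Rips complex of $B$ in its own path metric, with the same parameter $D$. Let $\mc H=\bigsqcup_BY(B)$, a $G$-invariant subcomplex of $Y$. A simplex of $Y$ is \emph{thick} if it is not in $\mc H$.
\end{definition}

\begin{lemma}\label{lem:thick}
All vertices of a thick simplex have depth at most $2D$. The thick simplices have finite stabilizers and lie in finitely many $G$-orbits.
\end{lemma}

\begin{proof}
If one vertex of a simplex has depth greater than $2D$, then all its vertices have depth greater than $D$. Geodesics between them stay in $X_+$, so the simplex is in $\mc H$. The rest follows because $Y$ is locally finite and $G$ acts freely, with finitely many orbits, on the vertices of depth at most $2D$.
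\end{proof}

\begin{remark}
Rips complexes of cusped spaces also appear in \cite{Fra} and \cite{MW}. Other complexes with finiteness properties like those in Lemma \ref{lem:thick} are constructed in \cite{Dah}, \cite{MP} and \cite{Patil}. The advantage of $(Y,\mc H)$ here is that Proposition \ref{prop:germs} applies to $Y$ and to each component of $\mc H$.
\end{remark}

\section{The Bowditch Boundary}\label{sec:boundary}

In this section we prove Theorem \ref{thm:boundary}. Its first part follows quickly from the preceding results.

\begin{prop}\label{prop:iso}
There are isomorphisms of $RG$-modules
\[
H^i(G,\mc P;RG)\cong H_c^i(Y,\mc H)\cong H_c^i(Y)\cong\check H^{i-1}(Z).
\]
Moreover, $H_c^*(Y(B))=0$ for each horoball $B$, and $\ecd_R(G,\mc P)$ is finite.
\end{prop}

\begin{proof}
By Lemma \ref{lem:rips}, the complex $Y$ and the components of $\mc H$ are contractible. Since $H_0(\mc H)=\bigoplus_i\Z[G/P_i]$, the homology of $(Y,\mc H)$ is $\Delta$, in degree one. Lemmas \ref{lem:ext} and \ref{lem:thick} give the first isomorphism. They also give the finiteness of $\ecd_R$, as thick simplices have bounded dimension.

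The boundary of a horoball $B$ is a point, so Proposition \ref{prop:germs} applied to $B$ gives $H_c^*(Y(B))=0$. Hence $H_c^*(\mc H)=0$, which gives the second isomorphism. The third is Proposition \ref{prop:germs} applied to $X$.
\end{proof}

Put $n=\ecd_R(G,\mc P)$. To bound $\dim_RZ$ we must solve coboundary equations while controlling supports. On the thick simplices this is done by uniform bounded filling, an idea which goes back to Bestvina and Mess \cite{BM} and, for groups with torsion, to Dranishnikov \cite{Dra}.

\begin{lemma}\label{lem:homotopy}
Write $C^q=C_c^q(Y,\mc H)$. There are a constant $\lambda$ and $R$-linear maps $h\colon C^q\to C^{q-1}$, for $q>n$, such that $\cob h+h\cob=1$ on $C^q$ and $|hc|$ lies in the $\lambda$-neighborhood of $|c|$ for all $c\in C^q$.
\end{lemma}

\begin{proof}
Call an $R$-linear map $f\colon C^q\to C^{q'}$ \emph{almost equivariant} if the set $\{g^{-1}f(gc):g\in G\}$ is finite for every $c\in C^q$. Equivariant maps have this property, and it is preserved by sums and compositions. Let $e_1,\dots,e_s$ be the cochains dual to representatives of the orbits of thick $q$-simplices. Their translates span $C^q$, so it suffices to test the property on $e_1,\dots,e_s$. If $f$ is almost equivariant, then $f(ge_j)$ is the $g$-translate of one of finitely many cochains. Therefore $|fc|$ lies in a uniformly bounded neighborhood of $|c|$.

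Since $C^q=0$ for large $q$, it is enough to construct almost equivariant maps $h$ by downward induction. Let $q>n$ and suppose $h$ has been defined in higher degrees. The map $f=1-h\cob$ on $C^q$ is almost equivariant, and
\[
\cob f=\cob-(1-h\cob)\cob=0.
\]
By Proposition \ref{prop:iso} we have $H^q(C^*)=0$, so $f$ takes values in $\cob C^{q-1}$. Fix a set-theoretic section $\theta$ of $\cob\colon C^{q-1}\to\cob C^{q-1}$. For each $j$, choose representatives $g$ of the left cosets of the stabilizer of the simplex underlying $e_j$. The resulting cochains $ge_j$ form an $R$-basis of $C^q$. On this basis put
\[
h(ge_j)=g\,\theta\bigl(g^{-1}f(ge_j)\bigr).
\]
Then $\cob h=f$. Only finitely many arguments of $\theta$ occur, and the stabilizers are finite, so $h$ is almost equivariant.
\end{proof}

The action on $\mc H$ is not cocompact, so this argument is not available in the horoballs. There it is enough to control limit sets, and this is possible because the horoballs shrink in the visual metric.

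\begin{lemma}\label{lem:clear}
Let $U\subseteq Z$ be open and let $q\ge1$. Every class in $H^q(C_U^*(Y)/C_c^*(Y))$ is represented by a cochain which vanishes on $\mc H$.
\end{lemma}

\begin{proof}
Take a representative $c\in C_U^q(Y)$, so that $\cob c$ has finite support. Since $H_c^{q+1}(\mc H)=0$, we may subtract a finitely supported cochain from $c$ and assume that $\cob c$ vanishes on $\mc H$.

For each horoball $B$, the restriction $c_B$ of $c$ to $Y(B)$ is now a cocycle of positive degree. Since $Y(B)$ is contractible, $c_B=\cob b_B$ for some cochain $b_B$ on $Y(B)$. If $c_B=0$ we take $b_B=0$. If $c_B$ has finite support we take $b_B$ with finite support, using $H_c^q(Y(B))=0$. Let $b$ be the cochain on $Y$ which equals $b_B$ on each $Y(B)$ and vanishes on thick simplices. Then $c-\cob b$ vanishes on $\mc H$, so it remains to show that $\Lambda b\subseteq\Lambda c$.

Let vertices $v_j\in|b|$ converge to $z\in Z$, and let $B_j$ be the horoball containing $v_j$. After passing to a subsequence, the $B_j$ are all equal or all distinct. If they all equal $B$, then $b_B$ has infinite support, and hence so does $c_B$. By Lemma \ref{lem:horoballs}(a), $z=p_B\in\Lambda c$. If they are distinct, choose $w_j\in|c|\cap B_j$, which is possible because $c_{B_j}\ne0$. By Lemma \ref{lem:horoballs}(a) and (b), $\rho(v_j,w_j)\le2Lr_{B_j}\to0$. Again $z\in\Lambda c$.
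\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
Part (1) is contained in Proposition \ref{prop:iso}. It gives $\dim_RZ\ge n-1$ when $n\ge2$. When $n=1$, this inequality holds because $Z$ is nonempty.

For the reverse inequality, let $U\subseteq Z$ be open and let $q\ge n$. By Proposition \ref{prop:germs}, we must show that every class in $H^q(C_U^*(Y)/C_c^*(Y))$ is zero. By Lemma \ref{lem:clear}, such a class has a representative $c$ which vanishes on $\mc H$.

The compact sets $Z\setminus U$ and $\Lambda c$ are disjoint. Choose a closed neighborhood $O$ of $Z\setminus U$ in $\hat V$ which contains $o$ and misses $\Lambda c$. Put $A=\St_o(O\cap V)$. By \eqref{eq:star}, the sets $\Lambda A$ and $\Lambda c$ are disjoint. Hence only finitely many vertices of $|c|$ lie within $D+\lambda$ of $A$. After setting $c$ equal to zero on finitely many simplices, we may assume that there are none. This does not change the class of $c$, and $c$ still vanishes on $\mc H$.

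Now $\cob c$ is a cocycle in $C_c^{q+1}(Y,\mc H)$, and $q+1>n$. By Lemma \ref{lem:homotopy}, the cochain $c'=c-h\cob c$ is a cocycle on $Y$. It represents the same class as $c$, because $h\cob c$ has finite support. The set $|c'|$ lies within $D+\lambda$ of $|c|$, so $c'$ vanishes on $Y[A]$.

Both $Y$ and $Y[A]$ are contractible, so $c'=\cob b$ for a cochain $b$ which vanishes on $Y[A]$. In particular $b$ vanishes on $Y[O]$, so $\Lambda b\subseteq U$. Thus the class is zero, and $\dim_RZ=n-1$.

The formula for $\dim Z$ follows from the case $R=\Z$ and Alexandroff's theorem, since $Z$ has finite covering dimension.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:MW}]
We need $\op{cd}(G,\mc P)=\ecd_\Z(G,\mc P)$. This equality is due to Patil \cite{Patil}, and we recall the short argument. As $G$ is torsion free, $C_*(Y,\mc H)$ is a bounded complex of finitely generated free $\Z G$-modules. Its homology is $\Delta$, in degree one, so it computes $H^*(G,\mc P;A)$ for all $A$. Hence $N=\op{cd}(G,\mc P)$ is finite, and $N\ge1$ because $\Delta\neq0$. The nonzero functor $H^N(G,\mc P;-)$ is right exact and commutes with direct sums. It therefore cannot vanish on $\Z G$.
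\end{proof}

\section{Dehn Filling}\label{sec:filling}

\begin{definition}
Choose normal subgroups $N_i\trianglelefteq P_i$, called the \emph{filling kernels}, and let $K$ be the normal subgroup of $G$ which they normally generate. The associated \emph{Dehn filling} $(\bar G,\bar{\mc P})$ consists of $\bar G=G/K$ and the images $\bar P_i$ of the $P_i$. A statement holds for \emph{sufficiently long} fillings if it holds whenever all the $N_i$ avoid some fixed finite subset of $G\setminus\{1\}$.
\end{definition}

We build the cusped space $\bar X$ of a filling from the images of $S$ and of the $S_i$. It is the graph $X/K$ with loops deleted and multiple edges identified. The projection $\pi\colon X\to\bar X$ preserves depth, and edge paths lift with any prescribed initial vertex. So for vertices $u,v$,
\begin{equation}\label{eq:quotient}
d(\pi u,\pi v)=\min_{k\in K}d(u,kv).
\end{equation}
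The same formula holds for the path metrics $d_+$ of $X_+$ and $\bar X_+$, where distinct horoballs are at infinite distance. We use the following known results.

\begin{theorem}\label{thm:filling}
Let $(G,\mc P)$ be relatively hyperbolic.
\begin{enumerate}
\item If $\Phi\subseteq G\setminus\{1\}$ is finite, then $K\cap\Phi=\emptyset$ for sufficiently long fillings.
\item There is a single $\delta$ such that $X$, and $\bar X$ for all sufficiently long fillings, are $\delta$-hyperbolic.
\end{enumerate}
\end{theorem}

Part (1) is contained in \cite[Theorem 1.1]{Osin}. Part (2) is due to Agol, Groves and Manning \cite[Proposition 2.3]{AGM}; it is stated in this form in \cite[Section 2]{GMS} and \cite[Proposition 2.2]{GM21}. We enlarge our $\delta$ so that (2) holds, and consider only fillings for which $\bar X$ is $\delta$-hyperbolic. We form $\bar Y$ and $\bar{\mc H}$ with the same parameter $D=4\delta$, and put $\bar o=\pi o$ and $\bar Z=\partial\bar X$. All results of Sections \ref{sec:prelim} and \ref{sec:boundary} apply to these objects.

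\begin{lemma}\label{lem:displacement}
Fix $r\ge0$. For sufficiently long fillings, $d(v,kv)>r$ whenever $k\in K\setminus\{1\}$ and $v$ is a vertex of depth at most $r$.
\end{lemma}

\begin{proof}
Choose $g\in G$ with $d(v,g)\le r$. If $d(v,kv)\le r$, then $g^{-1}kg\in K$ lies in the ball of radius $3r$ about $o$. This ball is finite, so Theorem \ref{thm:filling}(1) applies.
\end{proof}

The next proposition can be viewed as a cochain-level counterpart of the excision theorem of \cite{PS}. It does not use the Cohen--Lyndon property.

\begin{prop}\label{prop:coinvariants}
For sufficiently long fillings, $C_c^*(Y,\mc H)$ is a bounded complex of free $RK$-modules, and there is an isomorphism of complexes of $R\bar G$-modules
\[
C_c^*(Y,\mc H)_K\cong C_c^*(\bar Y,\bar{\mc H}).
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:displacement} with $r=3D$. Call a simplex \emph{shallow} if its vertices have depth at most $2D$. Thick simplices of $Y$ and of $\bar Y$ are shallow by Lemma \ref{lem:thick}. By the choice of $r$, the map $\pi$ is injective on each shallow simplex, and no nontrivial element of $K$ stabilizes one. This proves the first assertion.

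Let $\bar\sigma=\{\bar v_0,\dots,\bar v_q\}$ be a shallow simplex of $\bar Y$, and fix a lift $v_0$ of $\bar v_0$. By \eqref{eq:quotient}, each $\bar v_j$ has a lift $v_j$ within $D$ of $v_0$. It is unique, since two such lifts are within $2D$ of each other. Given $i$ and $j$, there is $k\in K$ with $d(v_i,kv_j)\le D$. Any such $k$ satisfies $d(v_j,kv_j)\le3D$, so $k=1$. Thus $\sigma=\{v_0,\dots,v_q\}$ is a simplex. If the vertices have positive depth, the same reasoning and the inequality $d\le d_+$ show that $d_+(\bar v_i,\bar v_j)\le D$ exactly when $d_+(v_i,v_j)\le D$. So $\sigma$ is thick exactly when $\bar\sigma$ is.

Therefore $\pi$ identifies the $K$-orbits of shallow simplices of $Y$ with the shallow simplices of $\bar Y$, respecting faces and thickness. The required isomorphism sends the class of $c$ to the cochain $\pi\sigma\mapsto\sum_{k\in K}c(k\sigma)$.
\end{proof}

We turn to the boundary. Say that a set $F\subseteq Z$ has \emph{bounded depth} if there is $T$ such that all vertices on all geodesic rays from $o$ to points of $F$ have depth at most $T$. We first show that such sets can be large, and then that they survive long fillings.

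\begin{prop}\label{prop:large}
If $H^d(Z)\ne0$ for some $d\ge2$, then $Z$ contains a compact set $F$ of bounded depth with $\dim_RF\ge d-1$.
\end{prop}

\begin{proof}
Take $\eta$ from Lemma \ref{lem:small} and $L$ from Lemma \ref{lem:horoballs}. Let $\epsilon=\min\{\eta/6,1/(12L)\}$, and put
\[
U_B=\{z\in Z:\rho(z,p_B)<\epsilon r_B\},\qquad F=Z\setminus\bigcup_BU_B.
\]
If a ray from $o$ to a point of $F$ reaches depth $t\ge1$, then $\epsilon\le Le^{-at}$ by Lemma \ref{lem:horoballs}(b). So the compact set $F$ has bounded depth.

Form a graph whose vertices are the horoballs, joining $B$ and $B'$ when $U_B\cap U_{B'}\ne\emptyset$. Let $\mc F$ be a finite connected set of vertices, and let $B\in\mc F$ maximize $r_B$. We claim that the sets $U_{B'}$, for $B'\in\mc F$, all lie within $3\epsilon r_B$ of $p_B$.

We argue by induction on the size of $\mc F$. Let $\mc F'$ be a component of $\mc F\setminus\{B\}$, let $B'\in\mc F'$ maximize $r_{B'}$, and let $U'$ be the union of the balls indexed by $\mc F'$. By induction, $U'$ lies within $3\epsilon r_{B'}$ of $p_{B'}$. It also meets $U_B$. Lemma \ref{lem:horoballs}(c) gives
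\[
L^{-1}r_{B'}\le\rho(p_B,p_{B'})\le\epsilon r_B+3\epsilon r_{B'}\le4\epsilon r_B,
\]
so $r_{B'}\le r_B/3$. Hence $U'$ lies within $\epsilon r_B+6\epsilon r_{B'}\le3\epsilon r_B$ of $p_B$. This proves the claim.

For each component of the graph, take the union of the corresponding balls. These unions are disjoint open sets which cover $Z\setminus F$. Any two points of one union lie in the balls of a finite connected family, so each union has diameter at most $6\epsilon\le\eta$. Lemma \ref{lem:small} now gives $\dim_RF\ge d-1$.
\end{proof}

The second step is a local-to-global argument of a kind common in Dehn filling; compare \cite{AGM} and \cite{Ioa}.

\begin{prop}\label{prop:embed}
Let $F\subseteq Z$ be a compact set of bounded depth. For sufficiently long fillings, $F$ embeds topologically in $\bar Z$.
\end{prop}

\begin{proof}
Let $W$ be the set of vertices on geodesic rays from $o$ to points of $F$, and let $T$ bound their depth. Apply Lemma \ref{lem:displacement} with $r=T+20\delta$.

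Let $\gamma$ be a geodesic between two points $u,v\in W$. Since triangles are slim, $\gamma$ lies within $\delta$ of two of our rays, so its vertices have depth at most $T+\delta$. Suppose that $x,y$ are vertices of $\gamma$ with $d(x,y)\le10\delta$. For $k\in K\setminus\{1\}$ we have $d(x,ky)>r-10\delta\ge10\delta$. By \eqref{eq:quotient}, $d(\pi x,\pi y)=d(x,y)$. So $\pi\gamma$ is a $9\delta$-local geodesic in the $\delta$-hyperbolic space $\bar X$. By \cite[III.H.1.13]{BH}, such a path is a $(3,2\delta)$-quasigeodesic, at Hausdorff distance at most $3\delta$ from a geodesic with the same endpoints.

Taking $u=o$ shows that $d(\bar o,\pi w)\ge d(o,w)/3-2\delta$ for all $w\in W$. For general $u$ and $v$, every point of $\gamma$ is within $\delta+1$ of $W$. Hence
\[
\tfrac13d(o,\gamma)-L_1\le d(\bar o,\pi\gamma)\le d(o,\gamma),
\]
where $L_1$ depends only on $\delta$. In a $\delta$-hyperbolic space, the Gromov product of two points differs by a bounded amount from the distance between the basepoint and a geodesic joining them. So there is $L_2$ such that
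\[
\tfrac13(u|v)-L_2\le(\pi u|\pi v)\le(u|v)+L_2\qquad\text{for all }u,v\in W.
\]
By the first inequality, $\pi$ induces a continuous map $\Lambda W\to\bar Z$. By the second, this map is injective. Since $F\subseteq\Lambda W$ is compact, its restriction to $F$ is an embedding.
\end{proof}

\section{The Main Theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take a filling long enough for Proposition \ref{prop:coinvariants}, and regard $C_q=C_c^{n-q}(Y,\mc H)$ as a chain complex. Let $Q_*$ be a free resolution of $\Z$ over $\Z G$; it is also free over $\Z K$. Consider the double complex
\[
(Q_p\otimes_\Z C_q)_K,
\]
where $G$ acts diagonally. It consists of $R\bar G$-modules. It vanishes for $p<0$ and has only finitely many nonzero rows, so both of its spectral sequences converge to the homology of the total complex; see \cite[VII.5]{Brown}.

First take homology in the $p$ direction. Each $C_q$ is free over $RK$, so as a $\Z K$-module it is induced from the trivial group. Thus $H_p(K;C_q)=0$ for $p>0$, whether or not $R$ is flat over $\Z$. The total complex therefore has the homology of $(C_*)_K$. By Proposition \ref{prop:coinvariants}, and Proposition \ref{prop:iso} for the filled pair, this homology in degree $s$ is
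\[
H_c^{n-s}(\bar Y,\bar{\mc H})\cong H^{n-s}(\bar G,\bar{\mc P};R\bar G).
\]
Taking homology first in the $q$ direction gives, again by Proposition \ref{prop:iso},
\[
E^2_{pq}=H_p(K;H_q(C_*))\cong H_p\bigl(K;H^{n-q}(G,\mc P;RG)\bigr).
\]
This vanishes for $q<0$ by the definition of $n$. Part (1) follows.

The spectral sequence shows that $H^i(\bar G,\bar{\mc P};R\bar G)=0$ for $i>n$, and that
\begin{equation}\label{eq:top}
H^n(\bar G,\bar{\mc P};R\bar G)\cong H_0(K;H^n(G,\mc P;RG)).
\end{equation}
In particular the upper bound in (2) holds.

The lower bound holds by definition if $n\le2$, so let $n\ge3$. Then $H^{n-1}(Z)\neq0$ by Theorem \ref{thm:boundary}(1). Proposition \ref{prop:large} gives a compact set $F\subseteq Z$ of bounded depth with $\dim_RF\ge n-2$. This set does not depend on the filling, and by Proposition \ref{prop:embed} it embeds in $\bar Z$ for all sufficiently long fillings. Applying Theorem \ref{thm:boundary}(2) to the filled pair, we get
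\[
\ecd_R(\bar G,\bar{\mc P})=\dim_R\bar Z+1\ge\dim_RF+1\ge n-1.
\]
The last assertion of (2) now follows from \eqref{eq:top}.
\end{proof}

\section{Examples}\label{sec:examples}

We prove Theorem \ref{thm:sharp}. The examples are branched hyperbolic manifolds in which a filling forces each generator of the top cohomology to be killed by both $2$ and $3$. Playing two primes against each other is a classical device in dimension theory, going back to Pontryagin's surfaces.

Fix $n\ge3$. By Millson \cite{Mil}, there is a closed oriented hyperbolic $n$-manifold containing a connected, two-sided, nonseparating, embedded totally geodesic hypersurface. Cutting along it gives a compact connected oriented hyperbolic manifold $M$, whose boundary is totally geodesic and has two components. Call these $\Sigma_2$ and $\Sigma_3$.

Let $\mu_j\subset\mathbb C^\times$ be the group of $j$th roots of unity. Form a space $M'$ from $M\times\mu_6$ by identifying $(x,\zeta)$ with $(x,\zeta')$ whenever $x\in\Sigma_j$ and $\zeta'\in\zeta\mu_j$, for $j=2,3$. It is connected because $\mu_2$ and $\mu_3$ generate $\mu_6$. Locally it consists of two or three hyperbolic half-spaces glued along their boundary. So its universal cover $E$ is CAT$(-1)$, by the gluing and Cartan--Hadamard theorems \cite[II.11 and II.4]{BH}.

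The group $\mu_6$ acts on $M'$ with quotient $M$. Let $G$ be the group of all lifts to $E$ of its elements, and let $\chi\colon G\to\mu_6$ be the natural map. Then $G$ acts properly and cocompactly by isometries on $E$, so it is hyperbolic.

The components of the preimage in $E$ of the interior of $M$ are called \emph{chambers}. The components of the preimage of $\Sigma_j$ are called \emph{walls of type $j$}; the walls are disjoint convex copies of $\mathbb H^{n-1}$. Chambers and walls inherit $G$-invariant orientations from $M$ and $\partial M$. Each chamber $\Omega$ has a label $\zeta(\Omega)\in\mu_6$, and $\zeta(g\Omega)=\chi(g)\zeta(\Omega)$. Every chamber is adjacent to walls of both types. A wall of type $j$ is adjacent to exactly $j$ chambers, whose labels form a coset of $\mu_j$. The group $G$ is transitive on the walls of each type.

For $j=2,3$, fix a wall $W_j$ of type $j$. A generator of $\mu_j$ has a unique lift $\tau_j$ which fixes $W_j$ pointwise. By this uniqueness, $\tau_j$ is central in the stabilizer of $W_j$, and that stabilizer is $\pi_1\Sigma_j\times\langle\tau_j\rangle$ with $\pi_1\Sigma_j\le\ker\chi$. Choose a line in $W_j$ covering a closed geodesic of $\Sigma_j$, and let $P_j$ be its stabilizer in $G$. Since walls are disjoint, $P_j$ preserves $W_j$. Hence
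\[
P_j=\langle s_j\rangle\times\langle\tau_j\rangle\cong\Z\times\Z/j
\]
for some $s_j\in\pi_1\Sigma_j$. Put $g_j=s_j\tau_j$ and $\mc P=\{P_2,P_3\}$.

The $P_j$ are maximal two-ended subgroups of $G$, and they are not conjugate. So they form an almost malnormal family of quasiconvex subgroups. A hyperbolic group is hyperbolic relative to any such finite family \cite[Theorem 7.11]{Bow}.

\begin{lemma}\label{lem:module}
We have $H^i(G,\mc P;RG)=0$ for $i>n$. The module $\mc D=H^n(G,\mc P;RG)$ has a presentation over $R$ with one generator $[\Omega]$ for each chamber and one relation
\[
\sum_{\Omega\text{ adjacent to }W}[\Omega]=0
\]
for each wall $W$. The action is given by $g[\Omega]=[g\Omega]$.
\end{lemma}

\begin{proof}
The finite factor of $P_j$ has no higher cohomology with coefficients in $RG$, so $H^i(P_j;RG)=0$ for $i\ge2$. By \eqref{eq:BE}, $H^i(G,\mc P;RG)\cong H^i(G;RG)$ for $i\ge3$. Lift a triangulation of $M$ to $E$. Lemma \ref{lem:ext}, applied to $(E,\emptyset)$, gives $H^i(G;RG)\cong H_c^i(E)$, which vanishes for $i>n$.

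The union of the walls is closed in $E$, and its complement is the union of the chambers. So there is an exact sequence
\[
\bigoplus_WH_c^{n-1}(W)\to\bigoplus_\Omega H_c^n(\Omega)\to H_c^n(E)\to0.
\]
The orientations identify each summand with $R$. All chambers adjacent to a wall induce the same orientation on it, and this gives the stated relations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $K_\nu$ be the normal closure of $g_2^\nu$ and $g_3^\nu$. The subgroups $\langle g_j^\nu\rangle$ are normal in $P_j$, and they avoid any given finite subset of $G\setminus\{1\}$ once $\nu$ is large. So Theorem \ref{thm:main} applies for large $\nu$.

The elements of a coset of $\mu_2$ or $\mu_3$ sum to zero in $\mathbb C$. By Lemma \ref{lem:module}, the rule $[\Omega]\mapsto1\otimes\zeta(\Omega)$ therefore defines a surjection
\[
\varphi\colon\mc D\to R\otimes_\Z\Z[e^{\pi i/3}]\cong R^2.
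\]
Thus $\mc D\ne0$ and $\ecd_R(G,\mc P)=n$.

Suppose that $6$ divides $\nu$. Then $K_\nu\le\ker\chi$, so $\varphi$ is $K_\nu$-invariant. Hence $H_0(K_\nu;\mc D)\ne0$, and Theorem \ref{thm:main}(2) gives $\ecd_R(\bar G_\nu,\bar{\mc P}_\nu)=n$.

Suppose that $\gcd(\nu,6)=1$. Then $\chi(g_j^\nu)$ generates $\mu_j$, so $g_j^\nu$ permutes the $j$ chambers adjacent to $W_j$ transitively. Since $K_\nu$ is normal, the chambers adjacent to any given wall lie in a single $K_\nu$-orbit. In $H_0(K_\nu;\mc D)$, the relation of a wall of type $j$ thus reads $j[\Omega]=0$ for each adjacent chamber $\Omega$. Every chamber is adjacent to walls of both types, so $2[\Omega]=3[\Omega]=0$. Hence $H_0(K_\nu;\mc D)=0$, and Theorem \ref{thm:main}(2) gives $\ecd_R(\bar G_\nu,\bar{\mc P}_\nu)=n-1$.
\end{proof}

\begin{remark}
For large $\nu$ the group $\bar G_\nu$ is hyperbolic, since its peripheral subgroups are finite. Its Gromov boundary differs from $\partial(\bar G_\nu,\bar{\mc P}_\nu)$ by countably many isolated points. By Theorem \ref{thm:boundary}, this Gromov boundary has dimension $n-1$ when $6$ divides $\nu$, and dimension $n-2$ when $\nu$ is prime to $6$.
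\end{remark}

\end{document}
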